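\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[a4paper,marginpar=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\rint}{rint}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Optimal conditions for non-planar interfaces]{Optimal conditions for non-planar austenite-martensite interfaces}
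\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-planar austenite-martensite interfaces in the nonlinear elasticity model, for an arbitrary transformation with cubic austenite. Once the volume-preserving part of the transformation strain is fixed, the volume changes that allow a planar interface form a closed interval. We show that non-planar interfaces exist throughout its interior, and that at an endpoint they may or may not exist. This gives explicit necessary and sufficient conditions for all cubic-to-tetragonal transformations and for a class of cubic-to-orthorhombic ones including that of CuAlNi. For the measured lattice parameters of CuAlNi, every smooth closed surface is a possible interface.
\end{abstract}

\maketitle

\section{Introduction}

In the crystallographic theory of martensite, the austenite meets a single system of fine twins along a plane. The nonlinear elasticity model of Ball and James \cite{bj87,bj92} contains this theory, but it lets any zero-energy microstructure take the place of the twins. The macroscopic deformation gradients of such microstructures form the quasiconvex hull $K^{qc}$ of the set $K$ of martensitic wells. Ball and Carstensen \cite{bc97,bc99} studied the resulting planar interfaces and found the cubic-to-tetragonal lattice parameters for which they occur.

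Interfaces need not be planar. Curved ones were seen in CuAlNi by Seiner and Landa \cite{sl}, and the possible normals for the observed microstructure were computed in \cite{bks}. Curved interfaces can also be constructed when the lattice parameters satisfy the cofactor conditions \cite{csdj}, and stronger relations lead to cylindrical nuclei with closed cross-section \cite{td}. These constructions rest on exact identities between the lattice parameters.

Ball and Koumatos \cite{bk} treated general transformations with cubic austenite. They showed that a non-planar interface exists if the identity is rank-one connected to the interior of $K^{qc}$ relative to the determinant constraint. They found such a connection when the determinant $\Delta$ of the transformation strain is very close to $1$ \cite[Theorem 3.5, Corollary 3.8]{bk}, using a small relative ball about $\Delta^{1/3}\one$ which lies in $K^{qc}$ by a theorem of Dolzmann and Kirchheim \cite{dk}. The admissible values of $|\Delta-1|$ are quadratically small in the strain. For CuAlNi the explicit form of the condition requires $|\Delta-1|<4\times10^{-5}$, whereas $1-\Delta\approx3.2\times10^{-3}$. For three tetragonal wells a better ball cannot change the quadratic order, as the bounds of Ball and Galanopoulou \cite{bg} show.

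In this paper the smallness assumption is replaced by the optimal one. Section~\ref{sec:model} recalls the model. In Section~\ref{sec:existence} we prove that, for cubic austenite, the relative interior of $K^{qc}$ is connected and dense in $K^{qc}$ (Theorem~\ref{thm:hull}). The proof needs no description of the hull, and it leads to our main result, Theorem~\ref{thm:main}. There are numbers $\Delta_-<1<\Delta_+$, depending only on the volume-preserving part of the transformation strain, such that non-planar interfaces exist if $\Delta_-<\Delta<\Delta_+$, while no interface of any shape exists if $\Delta\notin[\Delta_-,\Delta_+]$.

In Section~\ref{sec:lattice} we express this in terms of the lattice parameters. Theorem~\ref{thm:explicit} gives an explicit sufficient condition and an explicit necessary one. They coincide for all cubic-to-tetragonal transformations and for transformations like that of CuAlNi (Corollary~\ref{cor:iff}). Theorem~\ref{thm:ortho} determines $\Delta_\pm$ for the cubic-to-orthorhombic transformation, exactly in a further range of parameters and to first order in the strain in all cases. Example~\ref{ex:endpoint} shows that no single rule covers the endpoints. Finally, Theorem~\ref{thm:cualni} shows that in CuAlNi the model places no local restriction on the shape of an interface.

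\section{The nonlinear elasticity model}
\label{sec:model}

We work at the transformation temperature and take the undistorted austenite as reference configuration. The transformation strain $U\in\R^{3\times3}$ is symmetric and positive definite, and \emph{throughout the paper it is not a multiple of $\one$}. We put $\Delta=\det U$. The variants $U_1,\dots,U_N$ are the distinct matrices $R^TUR$ with $R$ in the group $\mathcal P^{24}$ of rotations of the cube. The free-energy density vanishes exactly on $\SO\cup K$, where
\[
K=\bigcup_{i=1}^N\SO U_i .
\]

The quasiconvex hull $K^{qc}$ consists of the centres of mass $F=\int A\,d\nu(A)$ of homogeneous gradient Young measures $\nu$ supported in $K$. We use the following standard facts (see \cite{mu}). The set $K^{qc}$ is compact and equal to its own quasiconvex hull. It contains the segment joining any two of its elements whose difference has rank one. It is invariant under $F\mapsto QFR$ for $Q\in\SO$, $R\in\mathcal P^{24}$, and $(\tau K)^{qc}=\tau K^{qc}$ for $\tau>0$. The minors relations $\det F=\int\det A\,d\nu$ and $\cof F=\int\cof A\,d\nu$ give
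\begin{equation}\label{eq:minors}
F\in\cD:=\{A\in\R^{3\times3}:\det A=\Delta\},\qquad F^{-T}=\int A^{-T}\,d\nu(A).
\end{equation}
The interior of $K^{qc}$ relative to $\cD$ is denoted by $\rint K^{qc}$.

Following \cite{bk}, we call a connected $C^1$ surface $\Gamma$ an \emph{interface} if there are a domain $\Omega=\Omega^+\cup\Gamma\cup\Omega^-$, with $\Omega^\pm$ disjoint and open and $\Gamma=\Omega\cap\partial\Omega^\pm$, and a map $y\in C^1(\overline{\Omega^+},\R^3)$ such that
\[
Dy\in K^{qc}\ \text{ in }\Omega^+,\qquad y(x)=x\ \text{ on }\Gamma .
\]
Setting $y(x)=x$ in $\Omega^-$ gives a continuous deformation, with pure austenite on one side of $\Gamma$ and a zero-energy microstructure of martensite on the other. The interface is \emph{non-planar} if it is not contained in a plane. If $n(x)$ is the unit normal, differentiation along $\Gamma$ gives a vector $a(x)$ with
\begin{equation}\label{eq:jump}
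Dy(x)=\one+a(x)\otimes n(x)\in K^{qc},\qquad a(x)\cdot n(x)=\Delta-1\qquad(x\in\Gamma).
\end{equation}

We write $\lambda_1\le\lambda_2\le\lambda_3$ for the eigenvalues of a symmetric matrix. Two known results will be needed.

\begin{lemma}[{Ball-James \cite[Proposition 4]{bj87}}]\label{lem:bj}
A positive definite symmetric matrix $C$ equals $F^TF$ for some $F=\one+a\otimes n$ with $\det F>0$ if and only if $\lambda_2(C)=1$. If moreover $\lambda_1(C)<1<\lambda_3(C)$, then $a$ and $n$ are perpendicular to the middle eigenvector of $C$.
\end{lemma}

\begin{lemma}[{Dolzmann-Kirchheim \cite{dk}; see also \cite[Lemmas 3.4, 3.6]{bk}}]\label{lem:dk}
Let $\eta_1\ne\eta_2$ be positive and let $K_{ct}$ be the union of the three wells generated by $\diag(\eta_2,\eta_1,\eta_1)$. Then $(\eta_1^2\eta_2)^{1/3}\one\in\rint K_{ct}^{qc}$.
\end{lemma}

\section{Existence of non-planar interfaces}
\label{sec:existence}

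Our approach is to twin an arbitrary element of $K^{qc}$ with its symmetry-related copies several times in succession, and to study how the result depends on the volume fractions. We first introduce coordinates in which twinning is simple, and prove two auxiliary lemmas.\vspace{0.2cm}

\noindent\textbf{Notation.}
\begin{itemize}
\item $\cM$ is the five-dimensional manifold of positive definite symmetric matrices with determinant $\Delta^2$, and $\cC=\{F^TF:F\in K^{qc}\}\subset\cM$. The interior of $\cC$ in $\cM$ is $\inte\cC$. By polar decomposition, a matrix $F\in\cD$ lies in $K^{qc}$, or in $\rint K^{qc}$, exactly when $F^TF$ lies in $\cC$, or in $\inte\cC$, respectively. We also put $\cC^{-1}=\{C^{-1}:C\in\cC\}$.
\item The \emph{two-fold axes} are the nine vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$, $i<j$. The set $\cA$ consists of the three vectors $e_i$ and the four cube diagonals $(e_1\pm e_2\pm e_3)/\sqrt3$.
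\item Let $e$ be a unit vector. With respect to the splitting $\R e\oplus e^\perp$, each element of $\cM$ can be written uniquely as
\[
[B,u]_e=\begin{pmatrix}\Delta^2/\det B+u\cdot B^{-1}u&u^T\\ u&B\end{pmatrix},
\]
with $B$ symmetric and positive definite on $e^\perp$ and $u\in e^\perp$. Every such pair $(B,u)$ gives an element of $\cM$. For $s\in\R$ we define $T_{e,s}:\cM\to\cM$ by
\[
T_{e,s}[B,u]_e=[B,su]_e .
\]
\end{itemize}

The matrix $T_{e,s}C$ is real-analytic in $(s,C)$. The map $T_{e,1}$ is the identity, and for $s\ne0$ the map $T_{e,s}$ is a diffeomorphism with inverse $T_{e,1/s}$. If $R_e=-\one+2e\otimes e$, then $T_{e,-1}C=R_eCR_e$. More generally, for $C=[B,u]_e$,
\begin{equation}\label{eq:T}
T_{e,2\theta-1}C=\theta C+(1-\theta)R_eCR_e-4\theta(1-\theta)(u\cdot B^{-1}u)\,e\otimes e .
\end{equation}

In the next lemma, part (ii) is a form of Mallard's law (see \cite{bh}). Part (iii) is a familiar type of consequence of the minors relations; compare \cite{pe,bg}.

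\begin{lemma}\label{lem:basic}
The set $\cC$ has the following properties.
\begin{itemize}
\item[(i)] For fixed $e$ and $B$, the set $\{u:[B,u]_e\in\cC\}$ is convex.
\item[(ii)] If $e$ is a two-fold axis and $|s|\le1$, then $T_{e,s}\cC\subset\cC$.
\item[(iii)] For each $C\in\cC$ there are $\theta_i\ge0$ with $\sum_i\theta_i=1$ and $C\le\sum_i\theta_iU_i^2$.
\end{itemize}
The same holds with $\cC$, $U_i$, $\Delta$ replaced by $\cC^{-1}$, $U_i^{-1}$, $\Delta^{-1}$.
\end{lemma}

\begin{proof}
Let $F_0=[B,0]_e^{1/2}$ and $F_u=F_0(\one+B^{-1}u\otimes e)$. Then $F_u^TF_u=[B,u]_e$. The map $u\mapsto F_u$ is affine, and any two of its values differ by a matrix of rank at most one. This proves (i). If $e$ is a two-fold axis then $R_e\in\mathcal P^{24}$, so $\cC$ contains $[B,-u]_e$ together with $[B,u]_e$, and (ii) follows from (i). For (iii), let $C=F^TF$ with $F=\int A\,d\nu$, and put $\theta_i=\nu(\SO U_i)$. Jensen's inequality gives $|Fv|^2\le\sum_i\theta_i|U_iv|^2$ for all $v$.

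For the last assertion, note that $\cC^{-1}=\{G^TG:G^{-T}\in K^{qc}\}$. The matrix $F_u^{-T}=F_0^{-1}(\one-e\otimes B^{-1}u)$ is again affine in $u$, with differences of rank at most one. This gives (i) and (ii), and (iii) follows from \eqref{eq:minors} and Jensen's inequality.
\end{proof}

The idea of symmetrizing a matrix by repeated twinning with equal volume fractions is due to Bhattacharya \cite{bh}, and is also used in \cite[Lemma 3.7]{bk}. We need the following version.

\begin{lemma}\label{lem:sym}
\textnormal{(i)} Let $\mathcal E\subset\cM$ be non-empty and compact, and suppose that $T_{e,0}\mathcal E\subset\mathcal E$ for all $e$ in some set of unit vectors. Then some element of $\mathcal E$ has all these vectors as eigenvectors.

\textnormal{(ii)} Let $t\in\cA$, and let $\ell=|Ut|$ or $\ell=1/|U^{-1}t|$. Then
\[
\ell^2\,t\otimes t+\frac{\Delta}{\ell}\,(\one-t\otimes t)\in\cC .
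\]
\end{lemma}

\begin{proof}
(i) Let $C$ minimize the trace on $\mathcal E$ and write $C=[B,u]_e$. Since $\tr T_{e,0}C=\tr C-u\cdot B^{-1}u$, we have $u=0$.

(ii) The set $\{C\in\cC:t\cdot Ct=|Ut|^2\}$ is compact, contains $U^2$, and is invariant under $T_{e,0}$ for each two-fold axis $e\perp t$. Two of these axes are neither parallel nor perpendicular. So the matrix given by (i) is a multiple of the identity on $t^\perp$, and the multiple is fixed by the determinant. This proves the case $\ell=|Ut|$. For the other case, apply the same argument to $\cC^{-1}$ and invert.
\end{proof}

We can now describe the structure of the hull. The second step of the proof adapts the argument from control theory by which the attainable set of an analytic system lies in the closure of its interior \cite{sj}. For three tetragonal wells, interior points approaching the wells were constructed by Conti, Dolzmann and Kirchheim \cite{cdk}.

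\begin{theorem}\label{thm:hull}
The set $\rint K^{qc}$ contains $\Delta^{1/3}\one$, is dense in $K^{qc}$, and is connected.
\end{theorem}

\begin{proof}
Since $\SO$ is connected, it suffices to prove the corresponding statements for $\inte\cC$.

\emph{Step 1: the dilatation.} By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
\max_kC_{kk}>\Delta^{2/3}\qquad\text{for every }C\in\cM,\ C\ne\Delta^{2/3}\one .
\end{equation}
In particular $|Ue_k|>\Delta^{1/3}$ for some $k$. By Lemma~\ref{lem:sym}(ii) and cubic symmetry, $K^{qc}$ contains a set $K_{ct}$ as in Lemma~\ref{lem:dk}. Hence $\Delta^{2/3}\one\in\inte\cC$, as was already shown in \cite{bk}.

\emph{Step 2: density.} Let $C\in\cC$, $C\neq\Delta^{2/3}\one$. We first move $C$ to a diagonal matrix with three distinct entries. By \eqref{eq:amgm} we may suppose that $C_{33}>\Delta^{2/3}$. The matrix $D=T_{e_2,0}T_{e_1,0}C$ is diagonal and $D_{33}=C_{33}$, so $D_{ii}\ne D_{jj}$ for some $i,j$. Let $k$ be the third index and put
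\[
D(s)=T_{e_i,0}\,T_{(e_i+e_j)/\sqrt2,\,s}\,D .
\]
This matrix is diagonal, and its $(k,k)$ entry does not depend on $s$. Its $(j,j)$ entry changes continuously from $D_{jj}$ at $s=1$ to $D_{ii}$ at $s=-1$. Since the determinant is fixed, at most three values of this entry produce a repeated eigenvalue. So for some $s_*$ the entries of $D_*=D(s_*)=\diag(d_1,d_2,d_3)$ are distinct.

Now let $i<j$ be any pair of indices, and put
\[
p=\frac{e_i+e_j}{\sqrt2},\qquad q=\frac{e_i-e_j}{\sqrt2},\qquad c=\frac{d_i-d_j}{2}\ne0,\qquad d=\frac{d_i+d_j}{2}.
\]
In the representation $D_*=[B,u]_p$ we have $u=cq$ and $Bq=dq$. Therefore
\[
\frac{\partial}{\partial s}\Big|_{s=1}T_{p,s}D_*=c\,(p\otimes q+q\otimes p)+\frac{2c^2}{d}\,p\otimes p,
\]
and the same formula holds with $p$ and $q$ interchanged. These two derivatives are linearly independent, tangent to $\cM$, and zero outside the $(i,j)$ block. So they span the two-dimensional space of all such tangent vectors, which has the basis
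\[
e_i\otimes e_j+e_j\otimes e_i,\qquad d_i\,e_i\otimes e_i-d_j\,e_j\otimes e_j .
\]
As $(i,j)$ runs over the three pairs, these matrices span the tangent space of $\cM$ at $D_*$.

Let $v_1,\dots,v_4$ be the axes used to pass from $C$ to $D_*$, and let $v_5,\dots,v_{10}$ be the six axes $(e_i\pm e_j)/\sqrt2$. Define the real-analytic map
\[
\Phi:\R^{10}\to\cM,\qquad \Phi(s_1,\dots,s_{10})=T_{v_{10},s_{10}}\cdots T_{v_1,s_1}C .
\]
We have shown that the derivative of $\Phi$ has rank five at $(0,0,s_*,0,1,\dots,1)$. One of its $5\times5$ minors is thus a non-zero analytic function, and so the rank is five on a dense subset of $\R^{10}$. By Lemma~\ref{lem:basic}(ii), $\Phi$ maps $(-1,1)^{10}$ into $\cC$. By the implicit function theorem, it maps the points of this cube where the rank is five into $\inte\cC$. Such points accumulate at $(1,\dots,1)$, and $\Phi(1,\dots,1)=C$. Hence $C$ is in the closure of $\inte\cC$.

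\emph{Step 3: connectedness.} Let $\mathcal O$ be a connected component of $\inte\cC$ and let $e$ be a two-fold axis. For $0<s\le1$ the diffeomorphism $T_{e,s}$ maps $\cC$ into $\cC$, and hence $\inte\cC$ into $\inte\cC$. By continuity in $s$, it maps $\mathcal O$ into $\mathcal O$. Letting $s\to0$, we see that $\overline{\mathcal O}$ is invariant under $T_{e,0}$. By Lemma~\ref{lem:sym}(i), some element of $\overline{\mathcal O}$ has all nine two-fold axes as eigenvectors, and so equals $\Delta^{2/3}\one$. By Step 1 this is an interior point, so it belongs to $\mathcal O$. There is therefore only one component.
\end{proof}

Let $\sigma_-$ and $\sigma_+$ be the least and greatest values of the middle principal stretch on $K^{qc}$, and define $\Delta_\pm$ by
\begin{equation}\label{eq:def}
\sigma_-^2=\min_{\cC}\lambda_2,\qquad\sigma_+^2=\max_{\cC}\lambda_2,\qquad
\Delta_-=\frac{\Delta}{\sigma_+^3},\qquad\Delta_+=\frac{\Delta}{\sigma_-^3}.
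\end{equation}
Multiplying $U$ by $\tau>0$ multiplies $\sigma_\pm$ by $\tau$. So $\Delta_\pm$ depend only on the volume-preserving part $V=\Delta^{-1/3}U$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every transformation with cubic austenite we have $\Delta_-<1<\Delta_+$, and the following hold.
\begin{itemize}
\item[(i)] An interface, planar or not, exists if and only if $\Delta_-\le\Delta\le\Delta_+$. In this case a planar one exists.
\item[(ii)] There are $a,n\in\R^3$ with $\one+a\otimes n\in\rint K^{qc}$ if and only if $\Delta_-<\Delta<\Delta_+$.
\item[(iii)] If $\Delta_-<\Delta<\Delta_+$, then non-planar interfaces exist. More precisely, there is a non-empty open set $\cN\subset S^2$ such that, whenever a $C^1$ surface $\Gamma$ has its normal at $x_0$ in $\cN$, a neighbourhood of $x_0$ in $\Gamma$ is an interface.
\end{itemize}
\end{theorem}

\begin{proof}
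By Theorem~\ref{thm:hull}, $\lambda_2(\inte\cC)$ is an interval which contains $\Delta^{2/3}$ and is dense in $\lambda_2(\cC)$. This interval has no greatest or least element. Indeed, for $\tau>1$ close to $1$ we can multiply the ordered eigenvalues of an interior point by $(\tau^{-2},\tau,\tau)$, or by $(\tau^{-1},\tau^{-1},\tau^2)$, without changing their order or leaving $\inte\cC$. Consequently
\[
\lambda_2(\inte\cC)=(\sigma_-^2,\sigma_+^2),\qquad\lambda_2(\cC)=[\sigma_-^2,\sigma_+^2],\qquad\sigma_-<\Delta^{1/3}<\sigma_+ .
\]
The last inequalities say that $\Delta_-<1<\Delta_+$. Also, $\sigma_-\le1\le\sigma_+$ is equivalent to $\Delta_-\le\Delta\le\Delta_+$, and likewise for strict inequalities. Lemma~\ref{lem:bj} now gives (ii). It also gives (i): any interface yields a matrix $\one+a\otimes n\in K^{qc}$ by \eqref{eq:jump}, and any such matrix yields a planar interface with $y(x)=x+(x\cdot n)a$.

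We turn to (iii). If $\Delta=1$, then $\one\in K^{qc}$ and we take $\cN=S^2$ and $y(x)=x$. Let $\Delta\ne1$, and let $\cN$ be the set of unit vectors $n$ such that $\one+a\otimes n\in\rint K^{qc}$ for some $a$. This set is non-empty by (ii). It is open because, for $n'$ near $n$, the matrix $\one+\frac{\Delta-1}{a\cdot n'}\,a\otimes n'$ lies in $\cD$ and is close to $\one+a\otimes n$.

Let $\Gamma$ have normal $n\in\cN$ at $x_0=0$, with $a$ as above. Since $a\cdot n=\Delta-1\ne0$, near $0$ the surface consists of the points $\xi+g(\xi)a$, $\xi\in n^\perp$, where $g$ is $C^1$, $g(0)=0$ and $\nabla g(0)=0$. As in \cite[Lemma 3.3]{bk}, we use a deformation of the form $y(x)=x+f(x)a$. We choose
\[
f(\xi+sa)=(\Delta-1)\big(s-g(\xi)\big).
\]
Then $\Gamma=\{f=0\}$ near $0$, $\nabla f(0)=n$ and $a\cdot\nabla f\equiv\Delta-1$. So $Dy=\one+a\otimes\nabla f$ takes values in $\cD$, and $Dy(0)\in\rint K^{qc}$. It follows that $Dy\in K^{qc}$ in a small ball $\Omega$ about $0$, and we take $\Omega^\pm=\{x\in\Omega:\pm f(x)>0\}$.
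\end{proof}

\section{Conditions on the lattice parameters}
\label{sec:lattice}

Although $K^{qc}$ is not known, the interval in Theorem~\ref{thm:main} can always be estimated and can often be computed. Lemma~\ref{lem:sym}(ii) gives
\begin{equation}\label{eq:inner}
\sigma_-^2\le\frac{\Delta}{|Ut|},\qquad\sigma_+^2\ge\Delta\,|U^{-1}t|\qquad\text{for all }t\in\cA .
\end{equation}

\begin{theorem}\label{thm:explicit}
\textnormal{(i)} Suppose that
\begin{equation}\label{eq:suff}
\min_{t\in\cA}\frac{1}{|U^{-1}t|}<\Delta<\max_{t\in\cA}|Ut| .
\end{equation}
Then $\Delta_-<\Delta<\Delta_+$, so non-planar interfaces exist. In particular, this is so if $\Delta$ lies strictly between the least and the greatest diagonal entry of $U$.

\textnormal{(ii)} If a non-planar interface exists, then
\begin{equation}\label{eq:nec}
\lambda_1(U)<\Delta<\lambda_3(U).
\end{equation}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:inner} and \eqref{eq:suff}, $\sigma_-<1<\sigma_+$. For the last claim use $1/|U^{-1}e_k|\le U_{kk}\le|Ue_k|$.

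(ii) We always have $\lambda_1(U)<\Delta^{1/3}<\lambda_3(U)$, which settles the case $\Delta=1$. Let $\Delta>1$. Then the first inequality in \eqref{eq:nec} holds, and we must show that every interface is planar if $\lambda_3(U)\le\Delta$. Let $F=\one+a\otimes n\in K^{qc}$ and $C=F^TF$. Then $a\ne0$ and $Fa=\Delta a$. By Lemma~\ref{lem:basic}(iii), $C\le\Delta^2\one$ and
\[
\Delta^2|a|^2=a\cdot Ca\le\sum_i\theta_i|U_ia|^2\le\Delta^2|a|^2 .
\]
So equality holds throughout. It follows that $Ca=\Delta^2a$ and that $a$ belongs to
\[
W=\bigcap_{\theta_i>0}\ker(U_i-\Delta\one).
\]
The relation $Ca=\Delta^2a$ gives $F^Ta=\Delta a$, that is, $|a|^2n=(\Delta-1)a$. Hence $n$ is parallel to $a$, and the eigenvalues of $C$ are $1,1,\Delta^2$.

If $\dim W\ge2$, then all $U_i$ with $\theta_i>0$ are equal to one matrix, with eigenvalues $\Delta^{-1},\Delta,\Delta$. This contradicts $\one\le C\le U_i^2$. So $W$ is the line spanned by $n$. There are only finitely many possible spaces $W$, and hence only finitely many possible unit normals in \eqref{eq:jump}. A connected $C^1$ surface with finitely many normals is planar.

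If $\Delta<1$, apply the same argument to $F^{-T}=\one-\Delta^{-1}n\otimes a$, using Lemma~\ref{lem:basic}(iii) for $\cC^{-1}$. If $\lambda_1(U)\ge\Delta$, it shows again that $a$ and $n$ are parallel and lie on one of finitely many lines.
\end{proof}

\begin{corollary}\label{cor:iff}
Suppose that either $\Delta\le1$ and $Ut=\lambda_1(U)t$ for some $t\in\cA$, or $\Delta\ge1$ and $Ut=\lambda_3(U)t$ for some $t\in\cA$. Then a non-planar interface exists if and only if \eqref{eq:nec} holds.

This applies to every diagonal $U$. In particular, for the cubic-to-tetragonal transformation with $U=\diag(\eta_2,\eta_1,\eta_1)$, a non-planar interface exists if and only if
\begin{equation}\label{eq:tet}
(\eta_1-1)(\eta_1\eta_2-1)<0 .
\end{equation}
\end{corollary}

\begin{proof}
If $\Delta\le1$, then $\Delta\le\Delta^{1/3}<\max_k|Ue_k|$ by \eqref{eq:amgm}, and the left-hand side of \eqref{eq:suff} equals $\lambda_1(U)$. So \eqref{eq:nec} implies \eqref{eq:suff}. The case $\Delta\ge1$ follows in the same way on applying \eqref{eq:amgm} to $U^{-2}$. In the tetragonal case, $(\Delta-\eta_1)(\Delta-\eta_2)=\eta_1\eta_2(\eta_1\eta_2-1)(\eta_1^2-1)$.
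\end{proof}

\begin{remark}
Write $\eta_1=\Delta^{1/3}/\kappa$ and $\eta_2=\Delta^{1/3}\kappa^2$, as in \cite{bk}. Then \eqref{eq:tet} says that $\Delta$ lies strictly between $\kappa^3$ and $\kappa^{-3/2}$, and these two numbers are the endpoints $\Delta_\pm$. So the conclusion of \cite[Theorem 3.5]{bk} holds in this whole range, for any compact subset of $\cD$ whose hull contains $K_{ct}$. For $K_{ct}$ itself it fails for all other $\Delta$. At both endpoints there are planar interfaces, in agreement with \cite{bc97,bc99}, but no non-planar ones.
\end{remark}

\begin{remark}\label{rem:factor}
For every $U$, condition \eqref{eq:suff} is optimal up to a fixed factor. If $h=\max_{t\in\cA}|Vt|^2-1$, then
\[
h\le\Delta_+^{4/3}-1\le\tfrac52h,
\]
and the same holds for $\Delta_-^{-4/3}-1$ with $V^{-1}$ in place of $V$. To see this we may take $U=V$, so that $\Delta_+^{4/3}=\sigma_-^{-4}$. The lower bound is \eqref{eq:inner}. For $C\in\cC$, Lemma~\ref{lem:basic}(iii) gives $\lambda_2(C)^{-2}\le\lambda_3(C)\le\lambda_3(V^2)$. Split $V^2-\one=D+S$ into its diagonal and off-diagonal parts. Then $D\le h\one$ and $\tr D\ge0$, so $t\cdot St\le h$ for each of the four cube diagonals $t$. Summing over these,
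\[
S=\tfrac98\sum_t(t\cdot St)\,t\otimes t\le\tfrac98h\sum_tt\otimes t=\tfrac32h\one ,
\]
and the upper bound follows. For $\Delta_-$, use $\cC^{-1}$.
\end{remark}

We now consider the cubic-to-orthorhombic transformation, for which
\begin{equation}\label{eq:ortho}
U^2=\begin{pmatrix}\beta^2&0&0\\0&\mu&\delta\\0&\delta&\mu\end{pmatrix},\qquad
\mu=\frac{\alpha^2+\gamma^2}{2},\qquad\delta=\frac{|\alpha^2-\gamma^2|}{2},
\end{equation}
where $\alpha,\beta,\gamma$ are the principal stretches. If $\beta$ is the least of them and $\Delta\le1$, as in CuAlNi, Corollary~\ref{cor:iff} says that \emph{a non-planar interface exists if and only if $\alpha\gamma>1$}. If $\beta$ is the greatest and $\Delta\ge1$, the condition is $\alpha\gamma<1$.

To treat the other cases, put $b=\beta^2-\mu$ and
\[
L=\begin{cases}\max\{0,\ (b+\delta)/3,\ b\}&\text{if }b\le\delta,\\[2pt]
\max\{\delta,\ b^3/(2b^2-\delta^2)\}&\text{if }b>\delta.\end{cases}
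\]
We shall use the double laminates
\begin{equation}\label{eq:double}
C^\theta=T_{e_1,0}\,T_{(e_1-e_2)/\sqrt2,\,2\theta-1}\,U^2
=\begin{pmatrix}C^\theta_{11}&0&0\\0&\mu+(1-\theta)b-r_\theta&\theta\delta\\0&\theta\delta&\mu\end{pmatrix}\in\cC,\qquad0\le\theta\le1 .
\end{equation}
The form of the matrix follows from \eqref{eq:T}, which also shows that $r_\theta\ge0$ and $r_0=r_1=0$.

\begin{theorem}\label{thm:ortho}
For the transformation \eqref{eq:ortho} we have $\sigma_+^2\le\mu+L$. If $\frac12\delta\le b\le\frac{1+\sqrt5}{2}\delta$, then equality holds and $\sigma_+=\lambda_2(U)$. In all cases
\[
\sigma_+^2=\mu+L+O(|U-\one|^2)\qquad\text{as }U\to\one .
\]
The same statements hold for $1/\sigma_-$ in place of $\sigma_+$, if $U,\alpha,\beta,\gamma$ are replaced by their inverses.
\end{theorem}

\begin{proof}
Let $C\in\cC$. In Lemma~\ref{lem:basic}(iii), group the variants according to the cube axis that is stretched by $\beta$. This gives $C\le(\mu+L)\one-G$, where $G$ is symmetric and
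\[
G_{ii}=L-b\theta_i,\qquad|G_{jk}|\le\delta\theta_i\qquad\text{for }\{i,j,k\}=\{1,2,3\},
\]
with $\theta_i\ge0$ and $\theta_1+\theta_2+\theta_3=1$. We may assume that $\theta_1\ge\theta_2\ge\theta_3$. By the min-max principle, $\lambda_2(C)\le\mu+L$ will follow if some principal $2\times2$ block of $G$ is positive semidefinite.

Let $b\le\delta$. The quantities $G_{11}-\delta\theta_3$ and $G_{22}-\delta\theta_3$ are affine in $(\theta_1,\theta_2,\theta_3)$. They are non-negative at $(1,0,0)$, $(0,1,0)$ and $(\frac13,\frac13,\frac13)$, and $(\theta_1,\theta_2,\theta_3)$ lies in the triangle with these vertices. So the $(1,2)$ block is positive semidefinite.

Let $b>\delta$. Then $L\ge b/2$, so $G_{22},G_{33}\ge0$, and this suffices if $\delta=0$. Otherwise, by homogeneity, we may take $\delta=1$ in analysing $G$. Then $b>1$, $L\ge1$, $2L-b\ge L/b^2$ and
\begin{equation}\label{eq:product}
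G_{22}G_{33}=L(L-b+b\theta_1)+b^2\theta_2\theta_3 .
\end{equation}
If $G_{11}<0$, then $L/b<\theta_1\le1$. The concave function $\theta\mapsto L(L-b+b\theta)-\theta^2$ is non-negative at $L/b$ and at $1$. Hence $G_{22}G_{33}\ge\theta_1^2$, and the $(2,3)$ block is positive semidefinite. If $G_{11}\ge0$ and $G_{11}G_{22}\ge\theta_3^2$, the $(1,2)$ block is positive semidefinite. In the remaining case $0\le G_{11}\le G_{22}$ and $G_{11}G_{22}<\theta_3^2$, so $G_{11}<\theta_3$. Then
\[
G_{22}=2L-b+b\theta_3-G_{11}\ge L/b^2,\qquad LG_{11}\le b^2G_{11}G_{22}\le b^2\theta_2\theta_3 .
\]
Since $b\theta_1=L-G_{11}$, \eqref{eq:product} gives $G_{22}G_{33}\ge L(2L-b)\ge L^2/b^2\ge\theta_1^2$. So the $(2,3)$ block is positive semidefinite. This proves the upper bound.

Next, $\lambda_2(U^2)$ equals $\mu+b$ if $|b|\le\delta$, and $\mu+\delta$ if $b>\delta$. So the bound is attained at $U^2$ whenever $L=b\le\delta$ or $L=\delta<b$. This covers the stated range of $b$, because $b^3-\delta(2b^2-\delta^2)=(b-\delta)(b^2-b\delta-\delta^2)$.

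It remains to attain the other three possible values of $L$ up to $O(\epsilon^2)$, where $\epsilon=|U-\one|$. Label the stretches so that $\alpha\ge\gamma$. Taking $t=e_1$ and $t=(e_1+e_2-e_3)/\sqrt3$ in \eqref{eq:inner}, we get
\[
\sigma_+^2\ge\alpha\gamma=\mu+O(\epsilon^2),\qquad
\sigma_+^2\ge\alpha\sqrt{\frac{2\beta^2+\gamma^2}{3}}=\mu+\frac{b+\delta}{3}+O(\epsilon^2).
\]
Finally, let $b>\delta$ and $\theta=b^2/(2b^2-\delta^2)$. By \eqref{eq:T},
\[
C^\theta=\mu\one+\begin{pmatrix}\theta b&0&0\\0&(1-\theta)b&\theta\delta\\0&\theta\delta&0\end{pmatrix}+O(\epsilon^2).
\]
As $b^2(2\theta-1)=\theta\delta^2$, the number $\theta b$ is a repeated eigenvalue of the matrix displayed. Hence $\lambda_2(C^\theta)=\mu+b^3/(2b^2-\delta^2)+O(\epsilon^2)$.

Since $\sigma_-^{-2}=\max_{\cC^{-1}}\lambda_2$, the statements about $\sigma_-$ follow by applying the same proof to $\cC^{-1}$.
\end{proof}

In view of the tetragonal case, one might expect that non-planar interfaces exist only if $\Delta_-<\Delta<\Delta_+$. This is false. The next example is of the type associated with the cofactor conditions for compound twins \cite{csdj}; the point is that it lies at an endpoint.

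\begin{example}\label{ex:endpoint}
Let $\beta=1$, $\gamma<1<\alpha$ and $3\alpha^2+\gamma^2\le4$, for instance $\alpha=1.01$ and $\gamma=0.95$. Then $\delta/2\le b\le\delta$, so $\sigma_+=1$ by Theorem~\ref{thm:ortho}. Thus $\Delta=\Delta_-<1$, and the identity has no rank-one connection to $\rint K^{qc}$.

By the solution of the two-well problem \cite{bj92}, $\cC$ contains every $C\in\cM$ with $Ce_1=e_1$ and $C_{22},C_{33}\le\mu$. Choose such a $C$ with $C_{22}=C_{33}$ slightly less than $\mu$. Then $\lambda_1(C)<1=\lambda_2(C)<\lambda_3(C)$. By Lemma~\ref{lem:bj}, $C=F^TF$ with $F=\one+a\otimes n\in\cD$ and $a,n\perp e_1$. Put
\[
w=e_1\wedge a,\qquad f(x)=x\cdot n+(x\cdot w)^2,\qquad y(x)=x+f(x)a .
\]
Then $\det Dy=\Delta$, $Dy\,e_1=Dy^Te_1=e_1$ and $Dy(0)=F$. So $Dy\in K^{qc}$ near $0$. The vectors $n$ and $w\neq0$ are independent, since $a\cdot w=0\ne a\cdot n$. Hence a piece of the parabolic cylinder $\{f=0\}$ is a non-planar interface.
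\end{example}

We end with CuAlNi, using the lattice parameters quoted in \cite{bk}:
\begin{equation}\label{eq:cualni}
\alpha=1.06372,\qquad\beta=0.91542,\qquad\gamma=1.02368 .
\end{equation}
Here $\Delta\approx0.9968$ and $\alpha\gamma>1$, so non-planar interfaces exist by Corollary~\ref{cor:iff}. The margin is wide, since $\Delta_-=\beta/\sqrt{\alpha\gamma}\approx0.877$. In fact there is no restriction on the normal.

\begin{theorem}\label{thm:cualni}
For the lattice parameters \eqref{eq:cualni}, $\one+(\Delta-1)n\otimes n\in\rint K^{qc}$ for every unit vector $n$. Every $C^1$ surface is an interface near each of its points, and every compact connected $C^3$ surface without boundary is an interface. If the austenite occupies a ball, the martensite can fill its whole exterior.
\end{theorem}

\begin{proof}
To five decimal places, $\beta^2=0.83799$, $\mu=1.08971$, $\delta=0.04179$ and $\Delta^2=0.99363$.

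\emph{Step 1.} We show that $\cC$ contains every $C\in\cM$ with
\[
C_{12}=C_{13}=0,\qquad|C_{23}|\le0.01,\qquad\max_i|C_{ii}-1|\le0.011 .
\]
In \eqref{eq:double} we have $C^0_{11}=\Delta^2/(\mu\beta^2)>1.08$ and $C^1_{11}=\beta^2$. So we can choose $\theta$ with $C^\theta_{11}=C_{11}$. From $\mu C^\theta_{22}=\Delta^2/C_{11}+\theta^2\delta^2$ we get $0.901<C^\theta_{22}<0.93$. Since $C^\theta_{22}\le\beta^2+\theta(\mu-\beta^2)$, it follows that $\theta>1/4$, and so $\theta\delta>0.01$.

Apply $T_{q,s}$ to $C^\theta$, with $q=(e_2-e_3)/\sqrt2$ and $|s|\le1$. By \eqref{eq:T}, the first row is unchanged and the $(2,3)$ entry is at least $\theta\delta$. The $(3,3)$ entry varies continuously between $\mu$ and $C^\theta_{22}$, so it equals $C_{33}$ for some $s$. Now apply $T_{e_2,s'}$, with $|s'|\le1$ chosen so that the $(2,3)$ entry becomes $C_{23}$. The resulting element of $\cC$ agrees with $C$ except possibly in the $(2,2)$ entry, and that entry is fixed by the determinant.

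\emph{Step 2.} We show that $\cC$ contains every $C\in\cM$ with
\begin{equation}\label{eq:box}
\Sigma:=|C_{12}|+|C_{13}|+|C_{23}|\le0.01,\qquad\max_i|C_{ii}-1|\le0.01 .
\end{equation}
Write $C=[B,u]_{e_3}$. The vector $u=(C_{13},C_{23})$ is a convex combination of two vectors $(\pm l,0)$ and $(0,\pm l)$, where $l=|C_{13}|+|C_{23}|$. By Lemma~\ref{lem:basic}(i), it suffices to treat the two corresponding matrices. For the one whose $(2,3)$ entry vanishes, split in the same way with $e_1$ in place of $e_3$; for the other, use $e_2$. We arrive at matrices with at most one non-zero entry above the diagonal. Each splitting preserves $\Sigma$. The blocks $B$ involved have eigenvalues at least $0.97$, so each splitting changes a single diagonal entry by at most $\Sigma^2/0.97<2\times10^{-4}$. The final matrices therefore lie in $\cC$, by Step 1 and cubic symmetry.

\emph{Step 3.} Let $C\in\cM$ have the form $c_1\one+c_2\,n\otimes n$, with $|n|=1$ and all eigenvalues in $[\Delta^2,1]$. Both quantities in \eqref{eq:box} are then at most $1-\Delta^2<0.0064$, so $C\in\inte\cC$. This proves the first assertion. It also shows that $\cN=S^2$ in the proof of Theorem~\ref{thm:main}(iii), which gives the local statement.

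Let $\Gamma$ be a compact connected $C^3$ surface without boundary, with unit normal $n$. In the tubular coordinates $x=\xi+rn(\xi)$, $\xi\in\Gamma$, the volume element is $\partial_rv\,dr\,dA(\xi)$, where
\[
v(\xi,r)=\int_0^r\det\big(\one+sD_\Gamma n(\xi)\big)\,ds
\]
and the determinant is taken on the tangent plane. For small $|r|$, the equation $v(\xi,\rho)=\Delta\, v(\xi,r)$ defines a $C^1$ function $\rho(\xi,r)$ with $\rho(\xi,0)=0$ and $\partial_r\rho(\xi,0)=\Delta$. Put $y(\xi+rn(\xi))=\xi+\rho(\xi,r)n(\xi)$. Then $\det Dy=\Delta$, and on $\Gamma$ we have $y(x)=x$ and $Dy=\one+(\Delta-1)n\otimes n$. By compactness, $Dy\in K^{qc}$ in a neighbourhood of $\Gamma$.

For the unit ball, take $y(x)=\tau x$ for $|x|\ge1$, where $\tau^3=\Delta+(1-\Delta)|x|^{-3}$. The principal stretches $\tau,\tau,\Delta/\tau^2$ all lie in $[\Delta,1]$. So $Dy\in K^{qc}$ everywhere, by the first part of this step. Other balls follow by scaling and translation.
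\end{proof}

\section{Concluding remarks}

For cubic austenite, bending an interface imposes no condition on the lattice parameters beyond that for a planar interface, except at the two values $\Delta=\Delta_\pm$. Two questions remain. First, we have no closed formula for $\Delta_\pm$ valid for all $U$. Outside the cases covered by Corollary~\ref{cor:iff} and Theorem~\ref{thm:ortho}, they are located only to within the factor in Remark~\ref{rem:factor}. Second, Corollary~\ref{cor:iff} and Example~\ref{ex:endpoint} show that an endpoint may or may not admit a non-planar interface, and we have not decided which happens for general $U$. The non-existence statements concern interfaces and deformations of class $C^1$, which is the setting of \cite{bk}.

The proof of Theorem~\ref{thm:cualni} also identifies a microstructure. It uses four laminations in Step 1 and two in Step 2, so every gradient involved is that of a laminate of order at most six. This is more complicated than the crossing twins observed in \cite{sl}, and we do not claim that the observed microstructure itself can meet the austenite along a curved surface at zero energy.

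\end{document}
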